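\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}
\newcommand{\I}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\va}{\vec{\alpha}}
\newcommand{\vg}{\vec{\gamma}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{The number of multitwists in a Teichm\"uller ball}
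\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a surface of genus $g$ with $p$ punctures, and suppose that $n=3g-3+p\geq 2$. We show that the number of multitwists that move a given point of Teichm\"uller space into a given ball of radius $R$ is asymptotic to an explicit constant times $R^ne^{nR}$. This answers a question of Han. We also find the limiting distribution of the twisting exponents, and the order of growth of the multitwists supported on multi-curves of each topological type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview.}
Let $S$ be a connected, oriented surface of genus $g$ with $p$ punctures, and suppose that $n:=3g-3+p\geq 2$. Its Teichm\"uller space $\Teich$ has dimension $2n$, and its mapping class group $\Mod$ acts on $\Teich$ by isometries of the Teichm\"uller metric $d$. For closed surfaces, Athreya, Bufetov, Eskin, and Mirzakhani \cite{ABEM12} proved that the number of $\phi\in\Mod$ with $d(X,\phi Y)\leq R$ is asymptotic to a constant times $e^{2nR}$. Maher \cite{Mah10} showed that almost all of these elements are pseudo-Anosov. Elements of the other kinds do not affect the main term, so they have to be counted separately.

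This paper counts \emph{multitwists}, the products of powers of Dehn twists about disjoint curves. For $X,Y\in\Teich$ put
\[
N(X,Y,R):=\#\{\phi\in\Mod \mid \phi \text{ is a multitwist and } d(X,\phi Y)\leq R\}.
\]
Han \cite{Han21} showed that twists about a single curve contribute on the order of $e^{nR}$, while $N(X,Y,R)$ is at least a constant times $Re^{nR}$. He asked for the order of growth of $N(X,Y,R)$ \cite[Question 1.7]{Han21}, and for precise asymptotics for sets of twists whose order of growth is known \cite[Question 1.10]{Han21}. Dowdall and Masur \cite{DM23} determined the exponential growth rates of finite order elements, of reducible elements, and of multitwists. Together these works give, for every $\delta>0$ and all large $R$,
\[
c\,Re^{nR}\leq N(X,Y,R)\leq C_\delta\, e^{(n+\delta)R}.
\]
We obtain an asymptotic formula.

\subsection*{Main result.}
Let $\ML$ be the space of measured laminations on $S$. Let $\mu$ be its Thurston measure, normalized as the scaling limit of the counting measure on integrally weighted multi-curves. Write $\Ext_X$ for extremal length on $X$ and set
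\[
\Lambda(X,Y):=\mu\{\lambda\in\ML\mid \Ext_X(\lambda)\Ext_Y(\lambda)\leq 1\}.
\]
By Mirzakhani's theorem \cite{Mir08}, the proportion of pants decompositions (with all weights equal to one) among the integrally weighted multi-curves of length at most $L$ on a hyperbolic surface converges as $L\to\infty$. The limit $\pp_S>0$ depends only on $S$.

\begin{theorem}\label{thm:main}
For all $X,Y\in\Teich$,
\[
\lim_{R\to\infty}\frac{N(X,Y,R)}{R^ne^{nR}}=\frac{(2n)!}{n!}\,\pp_S\,\Lambda(X,Y).
\]
\end{theorem}

If $S$ is closed, then $\Lambda(X,X)$ is the Hubbard--Masur constant, which Mirzakhani showed to be independent of $X$; see \cite[Theorem 5.10]{Dum15}. The number $\pp_S$ can be computed from \cite{DGZZ21}. On the closed surface of genus two, for instance, the weighted multi-curves with three components have density $5/27$. Hence $\pp_S=\frac{5}{27}\zeta(2)^{-3}$ and
\[
N(X,Y,R)\sim \frac{4800}{\pi^6}\,\Lambda(X,Y)\,R^3e^{3R}.
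\]

The proof also describes a typical multitwist in the ball. It is supported on a pants decomposition. If its exponents are $a_1,\dots,a_n$, then the numbers $(\log|a_i|)/R$ are asymptotically independent and uniform on $[0,1]$, and the signs are asymptotically independent and fair. Theorem \ref{thm:refined} is the precise statement.

Smaller supports give smaller powers of $R$. For a multi-curve $\gamma$, let $e(\gamma)$ be the least size of a set $J$ of components of $\gamma$ such that every component of $S\setminus\gamma$ other than a pair of pants is adjacent to a curve in $J$.

\begin{theorem}\label{thm:types}
Let $\gamma$ be a multi-curve with $k$ components and let $X,Y\in\Teich$. For large $R$, the number of multitwists $\phi$ with support in $\Mod\cdot\gamma$ and $d(X,\phi Y)\leq R$ lies between two positive constant multiples of
\[
R^{\,k-e(\gamma)}e^{nR}.
\]
\end{theorem}

Neither theorem places any restriction on the signs or sizes of the exponents.

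\subsection*{Main ideas of proof.}
Let $\phi$ have curves $\alpha_i$ and exponents $a_i$. When all the $|a_i|$ are at least $3$, an inequality of Ivanov shows that $e^{d(X,\phi Y)}$ is comparable to $\sum|a_i|\ell_X(\alpha_i)^2$. One then expects about $e^{nR}/|a_1\cdots a_n|$ pants decompositions for each choice of exponents, and the factor $R^n$ comes from $n$ harmonic series. There are two obstacles to making this precise.

The first is that twists of opposite signs can cancel. Han observed that the comparison above then fails, so very long curves can support multitwists of small displacement. To bound the number of these, we cross $\bigcup\alpha_i$ with a curve $\beta$ from a fixed finite list. The result is a square-tiled surface, which is determined by its critical graph and by one twist parameter for each cylinder. We express the intersection number of $\beta$ and $\phi\beta$ in these terms (Lemma \ref{lem:formula}). Substantial cancellation along a cylinder forces the singularities on its two sides to line up, and forces a neighboring cylinder to have almost the same circumference. A lattice point count shows that this is rare (Proposition \ref{prop:upper}).

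The second is that the curves of a typical multitwist have lengths of $n$ different orders of magnitude, whereas the usual curve counting theorems involve one scale. Here the sum over the exponents helps, because it is a logarithmic average over all the scales. Any limit of the corresponding measures on $\ML^n$ is therefore homogeneous in each variable separately, as in Patterson's construction of conformal densities \cite{Pat76}. Together with the classification of invariant measures on $\ML$, this determines the limit up to a constant. Following Mirzakhani \cite{Mir07b,Mir08}, we find the constant by averaging over moduli space, unfolding, and ruling out escape of mass.

\subsection*{Related results.}
Mirzakhani \cite{Mir16} found the distribution of the cuff lengths of a long pants decomposition. Her result was extended to other multi-curves by Arana-Herrera \cite{Ara22} and Liu \cite{Liu22}; see also \cite{ES22}. In those theorems all components are rescaled by the same factor. In Theorem \ref{thm:equid} each component has its own factor, and we average over these factors.

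The description of a Jenkins--Strebel differential by its critical graph and its twists is a standard tool for counting square-tiled surfaces. We use it in the form found in \cite{DGZZ21} and in \cite[Lemma 5.4]{AC23}. Han \cite{Han21} used Ivanov's inequality and dual trees to estimate the displacement of multitwists, up to an additive constant, when the exponents have a common sign or are all different from $\pm1$.

\subsection*{Organization of paper.}
The results we quote are stated in \S\ref{sec:prelim}. Cancellation is analyzed in \S\ref{sec:cancel}, and the resulting upper bound is proved in \S\ref{sec:upper}. In \S\ref{sec:horo} we show that certain horoball measures on moduli space do not lose mass, and we deduce Theorem \ref{thm:types}. The equidistribution theorem for pants decompositions is proved in \S\ref{sec:equid} and applied to Theorem \ref{thm:main} in \S\ref{sec:count}.

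\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection*{Outline of this section.}
We fix notation and state the theorems on measured laminations and Weil--Petersson volumes that we need. We then prove two elementary lemmas, one on the displacement of multitwists and one on choosing a curve transverse to a multi-curve.

The points $X,Y\in\Teich$ are fixed throughout. The symbols $\lesssim$ and $\asymp$ indicate inequalities up to positive constants that depend only on $S$, $X$, and $Y$. We always write $T=e^R$.

\subsection*{Multi-curves and multitwists.}
A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves. A \emph{multi-curve} is a non-empty set of distinct, disjoint curves. We write $\vg=(\gamma_1,\dots,\gamma_k)$ for an ordered multi-curve and $\gamma$ for the underlying unordered one. The \emph{pieces} of $\gamma$ are the components of the surface obtained by cutting $S$ along $\gamma$. If $n(\Sigma)$ is the number of curves in a pants decomposition of the piece $\Sigma$, then
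\begin{equation}\label{eq:dim}
k+\sum_\Sigma n(\Sigma)=n.
\end{equation}
A piece is a pair of pants exactly when $n(\Sigma)=0$.

Let $\tau_\alpha$ be the right Dehn twist about a curve $\alpha$. For an ordered multi-curve $\va$ and $\bfa\in(\ZZ\setminus\{0\})^k$, put
\[
\tau_{\va}^{\bfa}:=\tau_{\alpha_1}^{a_1}\cdots\tau_{\alpha_k}^{a_k}.
\]
We call $\alpha$ the \emph{support} of this multitwist. The multitwist determines the pair $(\va,\bfa)$ up to reordering \cite[Chapter 3]{FM12}.

\subsection*{Measured laminations.}
We include the zero lamination in $\ML$. Write $\I(\cdot,\cdot)$ for geometric intersection number and $\ell_Z$ for hyperbolic length on $Z\in\Teich$. The Thurston measure satisfies $\mu(tA)=t^{2n}\mu(A)$. Put
\[
B(Z):=\mu\{\ell_Z\leq1\},\qquad \ML^1:=\{\ell_X=1\},
\]
and let $\nu$ be the measure on $\ML^1$ given by $\nu(A)=\mu((0,1]\cdot A)$. If $F$ is continuous, positive, and homogeneous of degree one on $\ML\setminus\{0\}$, then
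\begin{equation}\label{eq:polar}
\mu\{F\leq 1\}=\int_{\ML^1}F^{-2n}\,d\nu .
\end{equation}

A lamination is \emph{arational} if it has positive intersection number with every curve. By work of Masur \cite{Mas82} and Veech \cite{Vee82}, $\mu$-almost every $\lambda$ is arational and uniquely ergodic. For such a lamination, $\I(\lambda,\eta)=0$ only if $\eta$ is a multiple of $\lambda$. We use the following case of the classification of invariant measures.

\begin{theorem}[Lindenstrauss--Mirzakhani \cite{LM08}, Hamenst\"adt \cite{Ham09}]\label{thm:class}
A $\Mod$-invariant Radon measure on $\ML$ that gives full measure to the arational laminations is a multiple of $\mu$.
\end{theorem}

\begin{theorem}[Mirzakhani \cite{Mir08}]\label{thm:mir}
For every ordered multi-curve $\vg$ there is $\pp(\vg)>0$ such that, for every $Z\in\Teich$,
\[
\lim_{L\to\infty}L^{-2n}\,\#\Big\{\va\in\Mod\cdot\vg\ \Big|\ \sum_i\ell_Z(\alpha_i)\leq L\Big\}=\pp(\vg)B(Z).
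\]
\end{theorem}

The sum of $\pp(\vg)$ over the $\Mod$-orbits of ordered pants decompositions is $n!\,\pp_S$.

\subsection*{Weil--Petersson volumes and earthquakes.}
Let $dZ$ denote Weil--Petersson volume on the moduli space $\M=\Teich/\Mod$.

\begin{theorem}[Mirzakhani \cite{Mir07a}]\label{thm:int}
For every ordered multi-curve $\vg$ there is $c(\vg)>0$ such that, for every measurable $F\colon\RR_{>0}^k\to\RR_{\geq0}$,
\[
\int_\M\sum_{\va\in\Mod\cdot\vg}F\big(\ell_Z(\alpha_1),\dots,\ell_Z(\alpha_k)\big)\,dZ
=c(\vg)\int_{\RR_{>0}^k}F(\ell)\prod_\Sigma V_\Sigma(\ell)\prod_{i=1}^k\ell_i\,d\ell_i .
\]
Here $\Sigma$ runs over the pieces of $\gamma$, and $V_\Sigma$ is a polynomial of degree $n(\Sigma)$ in the squares of the boundary lengths of $\Sigma$. Every monomial of degree at most $n(\Sigma)$ occurs in $V_\Sigma$ with positive coefficient, and $V_\Sigma=1$ for a pair of pants.
\end{theorem}

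\begin{theorem}[Minsky--Weiss {\cite[Theorem E2]{MW02}}]\label{thm:MW}
For every $\delta>0$ there are $\varepsilon>0$ and a compact set $K\subseteq\M$ with the following property. Let $Z\in\Teich$ and $\lambda\in\ML\setminus\{0\}$. Suppose that every curve $\beta$ with $\I(\beta,\lambda)=0$ has $\ell_Z(\beta)\geq\varepsilon$. Then the set of times $t\geq0$ at which the earthquake path of $Z$ along $\lambda$ projects into $K$ has lower density at least $1-\delta$.
\end{theorem}

\subsection*{Displacement.}
For $\phi\in\Mod$ put $D(\phi):=e^{d(X,\phi Y)}$. Kerckhoff \cite{Ker80} and Gardiner--Masur \cite{GM91} proved, respectively, that
\[
e^{d(X,Z)}=\max_{\xi\neq0}\sqrt{\frac{\Ext_Z(\xi)}{\Ext_X(\xi)}},
\qquad
\sqrt{\Ext_Z(\xi)}=\max_{\Ext_Z(\eta)=1}\I(\xi,\eta).
\]
Combining the two formulas gives
\begin{equation}\label{eq:D}
D(\phi)=\max\{\I(\xi,\phi\eta)\mid \Ext_X(\xi)=\Ext_Y(\eta)=1\}.
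\end{equation}
Define a continuous function on $\ML^k$ by
\[
\Phi(\lambda_1,\dots,\lambda_k):=\max\Big\{\sum_i\I(\xi,\lambda_i)\I(\eta,\lambda_i)\ \Big|\ \Ext_X(\xi)=\Ext_Y(\eta)=1\Big\}.
\]
By the Gardiner--Masur formula, $\Phi\asymp\sum_i\ell_X(\lambda_i)^2$, so $\Phi$ is proper. The same formula gives
\begin{equation}\label{eq:parallel}
\Phi(t_1\lambda,\dots,t_k\lambda)=(t_1^2+\dots+t_k^2)\sqrt{\Ext_X(\lambda)\Ext_Y(\lambda)}.
\end{equation}

\begin{lemma}\label{lem:disp}
Let $\phi=\tau_{\va}^{\bfa}$, and put $\Phi_\phi:=\Phi\big(\sqrt{|a_1|}\,\alpha_1,\dots,\sqrt{|a_k|}\,\alpha_k\big)$ and $D_0:=e^{d(X,Y)}$. Then $D(\phi)\leq\Phi_\phi+D_0$. If $|a_i|\geq A\geq2$ for all $i$, then also $D(\phi)\geq(1-2/A)\Phi_\phi-D_0$.
\end{lemma}

\begin{proof}
Put $m_i=\I(\xi,\alpha_i)\I(\eta,\alpha_i)$. Ivanov \cite[Lemma 4.2]{Iva92} proved that
\[
\sum_i(|a_i|-2)m_i-\I(\xi,\eta)\leq\I(\xi,\phi\eta)\leq\sum_i|a_i|m_i+\I(\xi,\eta)
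\]
for all curves $\xi$ and $\eta$. The inequalities extend to $\ML$ by homogeneity and continuity. Now apply \eqref{eq:D} to $\phi$ and to the identity.
\end{proof}

\begin{remark}
The assumption in the lower bound cannot simply be dropped; compare \cite{Han21}. Suppose that a curve $\beta$ crosses each of the disjoint curves $\alpha_1,\alpha_2$ once, and let $\phi=\tau_{\alpha_1}\tau_{\alpha_2}^{-1}$. Then $\phi\beta$ is disjoint from $\beta$. The conjugate
\[
\tau_\beta^m\phi\tau_\beta^{-m}=\tau_\beta^m\tau_{\phi\beta}^{-m}\phi
\]
therefore has $D=O(m)$, although its curves have length of order $m$.
\end{remark}

\subsection*{Transversals.}
Two laminations $\lambda,\xi$ \emph{bind} if $\I(\eta,\lambda)+\I(\eta,\xi)>0$ for all $\eta\neq0$. This is an open condition, since $\ML^1$ is compact.

\begin{lemma}\label{lem:trans}
One can assign to each multi-curve $\alpha$ a curve $\beta(\alpha)$ that binds with it, so that the following hold.
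\begin{enumerate}
\item Only finitely many curves occur as $\beta(\alpha)$.
\item If $\eta\in\ML$ and $\I(\eta,\alpha)=0$, then $\ell_X(\eta)\lesssim\I(\eta,\beta(\alpha))$.
\item There is a finite subset of $\Mod$ that contains every $\psi$ for which some multi-curve $\alpha$ satisfies $\psi\beta(\alpha)=\beta(\alpha)=\beta(\psi\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\lambda\in\ML^1$ binds with every arational, uniquely ergodic lamination that is not a multiple of $\lambda$. Weighted curves are dense in $\ML$, so $\lambda$ binds with some curve. We can therefore cover $\ML^1$ by finitely many compact sets $K_j$ such that all laminations in $K_j$ bind with one curve $\beta_j$. Put $\hat\alpha=\alpha/\ell_X(\alpha)$, and let $\beta(\alpha)=\beta_j$ for some $j$ with $\hat\alpha\in K_j$. Then (1) holds, and compactness gives
\[
\ell_X(\eta)\asymp\I(\eta,\hat\alpha)+\I(\eta,\beta(\alpha))\qquad(\eta\in\ML).
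\]
This proves (2). Taking $\eta=\hat\alpha$ shows that $\I(\alpha,\beta(\alpha))\asymp\ell_X(\alpha)$.

In the situation of (3) it follows that $\ell_X(\psi\alpha)\asymp\ell_X(\alpha)$. Applying the displayed estimate to $\alpha$ and to $\psi\alpha$ now gives $\ell_X(\psi\eta)\asymp\ell_X(\eta)$ for all $\eta$. Only finitely many mapping classes satisfy this with given constants.
\end{proof}

\section{Cancellation between twists}\label{sec:cancel}

\subsection*{Outline of this section.}
Fix a multitwist $\phi=\tau_{\va}^{\bfa}$ and a curve $\beta$ that binds with $\alpha$. We express $\I(\beta,\phi\beta)$ in terms of the square-tiled surface defined by $\alpha$ and $\beta$. Proposition \ref{prop:constraints} and Corollary \ref{cor:long} record what an upper bound on $\I(\beta,\phi\beta)$ implies about this surface.

\subsection*{The critical graph.}
Realize $\alpha$ and $\beta$ as geodesics on $X$, and put $w_i:=\I(\alpha_i,\beta)\geq1$. The complementary regions of $\alpha\cup\beta$ are discs and once-punctured discs. The dual cell structure tiles $S$ by unit squares, one for each crossing, with $\alpha$ horizontal and $\beta$ vertical. The squares along $\alpha_i$ form a cylinder $C_i=(\RR/w_i\ZZ)\times[0,1]$.

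The boundaries of the cylinders are glued along the \emph{critical graph} $G$, whose vertices are the cone points and the punctures. The edges of $G$ correspond to the \emph{bands} of $\beta$, that is, to the maximal families of parallel arcs of $\beta\setminus\alpha$. The length $|e|$ of an edge is the number of arcs in its band. Distinct bands give disjoint, non-isotopic arcs in the pieces of $\alpha$, so the number of edges is bounded in terms of $S$.

A \emph{corner} of $C_i$ is a point of its top or bottom side that maps to a vertex of $G$. Corners have integer horizontal coordinates. Every side contains a corner, because no two components of $\alpha$ are isotopic. The corners cut the sides into \emph{segments}, and each edge of $G$ is obtained by gluing two segments.

\subsection*{An intersection formula.}
Orient $\beta$ and number the squares cyclically in the order in which $\beta$ visits them. The curve $\beta$ enters the $j$-th square at an interior point $y_j$ of an edge $e_j$ of $G$. Let $l_j$ and $r_j$ be the distances along $e_j$ from $y_j$ to the endpoints on the left and on the right of $\beta$. If the $j$-th square lies in $C_i$, put $b_j:=a_iw_i$.

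\begin{lemma}\label{lem:formula}
There are numbers $x_j\in[-l_j,r_j]$ such that
\begin{equation}\label{eq:formula}
\I(\beta,\phi\beta)=\sum_j|b_j+x_{j+1}-x_j|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ be the tree dual to the preimage of $\beta$ in the hyperbolic plane. Its edges are the lifts of $\beta$, and we give them length one. Then $\I(\beta,\phi\beta)$ is the translation length of $\phi\beta$ on $\Theta$.

Let $A$ be a lift of $\alpha_i$. The lifts of $\beta$ that cross $A$ form a line $\bar A\subseteq\Theta$, on which distance is horizontal distance in the universal cover of $C_i$. Suppose that two lifts $A$ and $A'$ are joined by a lift of an arc of $\beta\setminus\alpha$. Then no lift of $\alpha$ separates them. Any two lifts of $\beta$ that cross both $A$ and $A'$ bound a compact quadrilateral with them, and so contain parallel arcs. Thus the lifts of $\beta$ that cross both correspond to the arcs of one band, and $\bar A\cap\bar A'$ is a copy of the corresponding edge of $G$.

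Represent $\phi\beta$ by the path that follows $\beta$ and, at each crossing with $\alpha_i$, runs $|a_i|$ times around $\alpha_i$, turning right if $a_i>0$ and left otherwise. A lift of this path meets a sequence $(A_j)_{j\in\ZZ}$ of lifts of components of $\alpha$, and passes from one side of each $A_j$ to the other. It goes from $A_{j-1}$ to $A_j$ along a lift of the arc of $\beta\setminus\alpha$ through $y_j$. This arc lies on a lift of $\beta$. Let $\hat y_j$ be the midpoint of the corresponding edge of $\Theta$.

Orient each $\bar A_j$ from left to right, as seen from the direction of crossing. The interval $\bar A_{j-1}\cap\bar A_j$ extends a distance $l_j$ to the left and $r_j$ to the right of $\hat y_j$. The signed distance from $\hat y_j$ to $\hat y_{j+1}$ along $\bar A_j$ is $b_j$.

The geodesic with the same endpoints as the lifted path also crosses the $A_j$ in order. Let $p_j\in\bar A_j$ be the vertex of $\Theta$ whose region contains the points of $A_j$ immediately to the right of this crossing. The sequence $(p_j)$ is periodic and moves monotonically along the image of the geodesic in $\Theta$, advancing by $\I(\beta,\phi\beta)$ in one period.

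The interval $[p_{j-1},p_j]$ lies in the subtree $\bar A_{j-1}\cup\bar A_j$ and meets both lines. It therefore contains a point $z_j\in\bar A_{j-1}\cap\bar A_j$, which we choose periodically in $j$. Then $\I(\beta,\phi\beta)$ is the sum over one period of the distances from $z_j$ to $z_{j+1}$. Write $z_j=\hat y_j+x_j$. Since $z_j$ and $z_{j+1}$ both lie on $\bar A_j$, their distance is $|b_j+x_{j+1}-x_j|$.
\end{proof}

\subsection*{Constraints on the cylinders.}
For the rest of this section, $U\geq1$ is a number with $\I(\beta,\phi\beta)\leq U$.

\begin{proposition}\label{prop:constraints}
The following hold for every $i$.
\begin{enumerate}
\item $(|a_i|-2)w_i^2\leq U$.
\item The horizontal coordinates of any top corner and any bottom corner of $C_i$ are at distance at most $2U/w_i$ in $\RR/w_i\ZZ$.
\item If an edge $e$ with $|e|>w_i/2$ occurs on both sides of $C_i$, then $w_i^2\leq128U$.
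\item $w_i\leq2U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $w=w_i$. In (1)--(3) we assume that $a_i>0$, since the other case is its mirror image. If the $j$-th square lies in $C_i$, then the $j$-th term of \eqref{eq:formula} is at least
\begin{equation}\label{eq:term}
a_iw-l_{j+1}-r_j,
\end{equation}
and both $l_{j+1}$ and $r_j$ are less than $w$. There are $w$ such terms, which proves (1).

For (2), suppose that the interval running rightwards from the top corner to the bottom corner has length $u\in[0,w)$. Each of the $u$ squares over this interval has $l_{j+1}+r_j\leq u$, whether $\beta$ crosses it upwards or downwards. By \eqref{eq:term} we get $u(w-u)\leq U$. Hence $\min(u,w-u)\leq2U/w$.

For (3) we may assume that $w\geq8$. There are more than $w/2$ indices $j$ with $e_j=e$. For each of them, the squares $j-1$ and $j$ both lie in $C_i$, so the corresponding two terms of \eqref{eq:formula} have sum at least
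\[
2w+x_{j+1}-x_{j-1}\geq2w-l_{j+1}-r_{j-1}\geq w-l_{j+1}.
\]
If $l_{j+1}>7w/8$, then $\beta$ leaves the $j$-th square through a segment longer than $w/2$, at distance more than $7w/8$ from its left end. Each side of $C_i$ has at most one such segment, and so has at most $w/8+1/2$ such exit points. At least $w/4-1\geq w/8$ of our indices therefore have $w-l_{j+1}\geq w/8$. Each term of \eqref{eq:formula} is used at most twice, so $2U\geq w^2/64$.

For (4), choose $i$ with $w=w_i$ maximal and suppose that $w>2U$. By (2), all corners of $C_i$ have the same horizontal coordinate. Each side of $C_i$ is then a single segment of length $w$. The adjacent cylinders have circumference at least $w$, hence exactly $w$, and the same reasoning applies to them. By connectedness it applies to every cylinder. The cylinders are thus glued in a cycle, with all corners on one closed vertical line. The vertical line at distance $1/2$ from it closes up after crossing each cylinder once. This line is all of $\beta$, because $\beta$ is connected. So $w=1$, a contradiction.
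\end{proof}

Call an edge or a segment \emph{long} if its length exceeds $12\sqrt U$.

\begin{corollary}\label{cor:long}
\leavevmode
\begin{enumerate}
\item Each side of a cylinder contains at most one long segment.
\item A long edge lies between two different cylinders $C_i$ and $C_{i'}$. They satisfy $|a_i|,|a_{i'}|\leq2$ and $|w_i-w_{i'}|\leq5U/w_i\leq w_i/2$.
\item An edge adjacent to $C_i$ that is not long has length at most $17\sqrt{U/|a_i|}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $e$ be a long edge adjacent to $C_i$. Then $w_i^2>144U$, so $|a_i|\leq2$ by Proposition \ref{prop:constraints}(1). By Proposition \ref{prop:constraints}(2), the corners on either side of $C_i$ lie in an interval of length $4U/w_i<\sqrt U$. This proves (1), and shows that
\[
\tfrac{35}{36}w_i\leq w_i-4U/w_i\leq|e|\leq w_i.
\]
The edge $e$ cannot occur twice on one side of $C_i$, by (1). It cannot occur on both sides, by Proposition \ref{prop:constraints}(3). So it is also adjacent to a different cylinder $C_{i'}$. Both $w_i$ and $w_{i'}$ lie between $|e|$ and $|e|+4U/|e|$, which gives (2).

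For (3), if $|a_i|\geq3$ then $w_i^2\leq3U/|a_i|$ by Proposition \ref{prop:constraints}(1). If $|a_i|\leq2$ then $12\sqrt U\leq17\sqrt{U/|a_i|}$.
\end{proof}

\section{A uniform upper bound}\label{sec:upper}

\subsection*{Outline of this section.}
We bound the number of multitwists with given exponents and given type of support, with a constant independent of the exponents. The support is first extended to a pants decomposition whose new curves cross the transversal few times. We then count Dehn--Thurston coordinates subject to the constraints of \S\ref{sec:cancel}.

Given an ordered multi-curve, exponents $\bfa$, and a piece $\Sigma$, let $a(\Sigma)$ be the minimum of $|a_i|$ over the components adjacent to $\Sigma$.

\begin{proposition}\label{prop:upper}
There is a constant $C=C(X,Y)\geq1$ such that, for every ordered multi-curve $\vg$ with $k$ components, every $\bfa\in(\ZZ\setminus\{0\})^k$, and every $T\geq1$,
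\[
\#\{\va\in\Mod\cdot\vg\mid D(\tau_{\va}^{\bfa})\leq T\}
\leq\frac{C\,T^n}{|a_1\cdots a_k|\prod_\Sigma a(\Sigma)^{n(\Sigma)}}.
\]
The set on the left is empty if $|a_i|>CT$ for some $i$.
\end{proposition}

\subsection*{Completing to a pants decomposition.}
In the next lemma we keep the notation of \S\ref{sec:cancel}.

\begin{lemma}\label{lem:extend}
The multi-curve $\alpha$ extends to a pants decomposition in which every new curve $\alpha'$, lying in a piece $\Sigma$ of $\alpha$, satisfies
\[
1\leq\I(\alpha',\beta)\lesssim\sqrt{U/a(\Sigma)}.
\]
\end{lemma}

\begin{proof}
The lower bound holds because $\alpha$ and $\beta$ bind. Choose one arc from each band, and call it long if its edge is long. By Corollary \ref{cor:long}(1), each boundary circle of a piece contains at most one endpoint of a long arc. A regular neighborhood of a long arc and the two circles it joins is therefore a pair of pants, and these pairs of pants are disjoint for different long arcs. It follows that $\alpha$ extends to a pants decomposition whose new curves miss all the long arcs.

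Up to the action of $\Mod$, there are finitely many triples consisting of a multi-curve, a system of disjoint non-isotopic arcs in its pieces, and a subset of these arcs. Here arcs are taken up to isotopies that may slide their endpoints along the boundary. Choose one extension as above for each triple that occurs, and transport it by a mapping class. Each new curve then misses the long arcs and crosses every other arc a bounded number of times.

So $\I(\alpha',\beta)$ is at most a constant times the sum of the lengths of the edges in $\Sigma$ that are not long. Corollary \ref{cor:long}(3) completes the proof.
\end{proof}

\subsection*{Counting coordinates.}
We can now prove the upper bound.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\va$ belong to the set being counted, and put $\phi=\tau_{\va}^{\bfa}$ and $\beta=\beta(\alpha)$. By \eqref{eq:D} and Lemma \ref{lem:trans}(1), we have $\I(\beta,\phi\beta)\leq U:=C_0T$, where $C_0\geq1$ depends only on $X$ and $Y$. Proposition \ref{prop:constraints}(1) gives $|a_i|\leq U+2$, which is the last assertion.

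Let $P=(\alpha_1,\dots,\alpha_n)$ be an extension of $\va$ as in Lemma \ref{lem:extend}. By parts (1) and (3) of Lemma \ref{lem:trans}, the map that sends $\va$ to the $\Mod$-orbit of $(P,\beta)$ has fibers of bounded size. It therefore suffices to count these orbits.

We may move $P$ to one of finitely many fixed ordered pants decompositions. Then $\beta$ is determined by its Dehn--Thurston coordinates $(w_i,t_i)_{i=1}^n$, where $w_i=\I(\alpha_i,\beta)\geq1$ and $t_i\in\ZZ$; see \cite[\S1.2]{PH92}. A Dehn twist about $\alpha_i$ changes $t_i$ by $w_i$. The orbit is thus determined by the $w_i$ and the residues of the $t_i$ modulo $w_i$.

The pattern of arcs of $\beta$ in the pieces of $\alpha$ depends only on $w_1,\dots,w_n$ and $t_{k+1},\dots,t_n$. In particular, these numbers determine the corners on each side of each cylinder. For $i\leq k$, changing $t_i$ by one rotates the top of $C_i$ by one unit relative to the bottom. Once those numbers are fixed, parts (2) and (4) of Proposition \ref{prop:constraints} therefore leave at most
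\begin{equation}\label{eq:twists}
1+4U/w_i\leq6U/w_i
\end{equation}
possible residues for $t_i$, whatever the other twists are.

Form a graph $H$ whose vertices are the indices $i\leq k$ for which $C_i$ is adjacent to a long edge. Join two vertices if their cylinders share a long edge. By Corollary \ref{cor:long}(2), every component of $H$ has at least two vertices. There are boundedly many possibilities for $H$, so we fix one. We choose all the $w_i$ first, then the $t_i$ with $i>k$, and then the remaining $t_i$. The number of choices is bounded by a product of factors of three kinds.

\emph{An index $i>k$, with $\alpha_i$ in the piece $\Sigma$.} Here $w_i\lesssim\sqrt{U/a(\Sigma)}$, and there are $w_i$ residues. The factor is $\lesssim U/a(\Sigma)$.

\emph{An index $i\leq k$ not in $H$.} The number of edges is bounded, so $w_i\lesssim\sqrt{U/|a_i|}$ by Corollary \ref{cor:long}(3). The factor is $\lesssim U/|a_i|$.

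\emph{A component of $H$ with $r\geq2$ vertices.} Choose a spanning tree and a root. The circumference $w$ of the root satisfies $\sqrt U<w\leq2U$. By Corollary \ref{cor:long}(2), all $r$ circumferences are comparable to $w$. Each of the other $r-1$ circumferences has $\lesssim U/w$ possible values once that of its parent is known. By \eqref{eq:twists}, each of the $r$ twists has $\lesssim U/w$ possible values. Since $2r-1>1$, the factor is
\[
\lesssim\sum_{w>\sqrt U}\Big(\frac Uw\Big)^{2r-1}\lesssim U^r.
\]
All exponents in the component satisfy $|a_i|\leq2$, so this is $\lesssim\prod(U/|a_i|)$, where the product is over the vertices of the component.

Multiplying the factors and using \eqref{eq:dim} gives the bound.
\end{proof}

\section{Horoball measures}\label{sec:horo}

\subsection*{Outline of this section.}
We integrate over moduli space the number of multi-curves whose components satisfy separate length bounds. The resulting measures stay mostly in a compact set, however different the bounds are. The argument is the one Mirzakhani used for horospheres in \cite{Mir07b}. It supplies the lower bound in Theorem \ref{thm:types}, and it is used again in \S\ref{sec:equid}.

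\subsection*{No escape of mass.}
Fix an ordered multi-curve $\vg$ with $k$ components. For $\bfL\in\RR_{>0}^k$ put
\[
s(Z,\bfL):=\#\{\va\in\Mod\cdot\vg\mid\ell_Z(\alpha_i)\leq L_i\text{ for all }i\},
\]
and define a measure on $\M$ by $d\omega_\bfL(Z):=s(Z,\bfL)\,dZ$. Let $L(\Sigma)$ be the maximum of $L_i$ over the components adjacent to the piece $\Sigma$, and put
\[
W(\bfL):=\prod_iL_i^2\prod_\Sigma L(\Sigma)^{2n(\Sigma)}.
\]
By Theorem \ref{thm:int}, $\omega_\bfL(\M)\asymp W(\bfL)$ when all $L_i\geq1$. If $\gamma$ is a pants decomposition, then for every $\bfL$ we have
\begin{equation}\label{eq:mass}
\omega_\bfL(\M)=2^{-n}c(\vg)\prod_iL_i^2.
\end{equation}

\begin{proposition}\label{prop:tight}
For every $\delta>0$ there are a compact set $K\subseteq\M$ and a number $L_0$ such that $\omega_\bfL(\M\setminus K)\leq\delta\,\omega_\bfL(\M)$ whenever $\min_iL_i\geq L_0$.
\end{proposition}

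\begin{proof}
Unfolding the sum that defines $s$ shows that, up to a constant factor, $\omega_\bfL$ is the pushforward of Weil--Petersson volume on the horoball
\[
\mathcal H:=\{Z\in\Teich/\Stab(\vg)\mid\ell_Z(\gamma_i)\leq L_i\text{ for all }i\}.
\]
Take $\varepsilon$ and $K$ from Theorem \ref{thm:MW}, applied with $\delta/2$. Let $\mathcal H'\subseteq\mathcal H$ be the subset on which every curve $\beta$ with $\I(\beta,\gamma)=0$ has length at least $\varepsilon$.

A curve that violates this condition is either a component of $\gamma$ or lies inside a piece. In the first case we apply Theorem \ref{thm:int} to $\vg$. In the second we apply it to the finitely many types of multi-curves obtained by adding one curve to $\vg$. Cutting $\Sigma$ along a curve leaves pieces of total complexity $n(\Sigma)-1$. When all $L_i\geq1$, the two cases together give
\[
\vol(\mathcal H\setminus\mathcal H')\leq C_\varepsilon\,W(\bfL)\big/\min_iL_i^2 .
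\]
This is at most $\frac\delta2\vol(\mathcal H)$ once $\min_iL_i$ is large.

The earthquake flow along $\gamma_1+\dots+\gamma_k$ is defined on $\Teich/\Stab(\vg)$. It preserves volume and the set $\mathcal H'$. By Theorem \ref{thm:MW}, every orbit in $\mathcal H'$ lies over $K$ for a set of times of lower density at least $1-\delta/2$. By Fatou's lemma and the invariance of volume, the part of $\mathcal H'$ lying over $K$ has volume at least $(1-\delta/2)\vol(\mathcal H')$.
\end{proof}

\begin{corollary}\label{cor:bounds}
\leavevmode
\begin{enumerate}
\item If $\gamma$ is a pants decomposition and $K\subseteq\M$ is compact, then $s(Z,\bfL)\leq C_K\prod_iL_i^2$ for all $Z\in K$ and all $\bfL$.
\item For every $\vg$, we have $s(X,\bfL)\gtrsim W(\bfL)$ once $\min_iL_i$ is large.
\end{enumerate}
\end{corollary}

\begin{proof}
There is $v>0$ such that each $Z\in K$ has a neighborhood of volume at least $v$ on which lengths are at most twice those on $Z$. Hence $v\,s(Z,\bfL)\leq\omega_{2\bfL}(\M)$, and (1) follows from \eqref{eq:mass}.

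For (2), take $K$ from Proposition \ref{prop:tight} with $\delta=1/2$. There is $C\geq1$ such that $s(Z,\bfL/C)\leq s(X,\bfL)$ for all $Z\in K$. Therefore $\vol(K)\,s(X,\bfL)\geq\omega_{\bfL/C}(K)\gtrsim W(\bfL)$.
\end{proof}

\subsection*{Multitwists with support of a given type.}
Proposition \ref{prop:upper} and Corollary \ref{cor:bounds}(2) give matching bounds after summation over the exponents.

\begin{proof}[Proof of Theorem \ref{thm:types}]
Order the components of $\gamma$. Each multitwist in question equals $\tau_{\va}^{\bfa}$ for at least one and at most $k!$ pairs $(\va,\bfa)$ with $\va\in\Mod\cdot\vg$. So we may count such pairs. Call $J\subseteq\{1,\dots,k\}$ a \emph{cover} if every piece with $n(\Sigma)>0$ is adjacent to some $\gamma_i$ with $i\in J$.

Given $\bfa$, choose for each piece with $n(\Sigma)>0$ an adjacent index at which the minimum $a(\Sigma)$ is attained. These indices form a cover $J$, and $\prod_\Sigma a(\Sigma)^{n(\Sigma)}\geq\prod_{i\in J}|a_i|$. By Proposition \ref{prop:upper}, the number of pairs is
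\[
\lesssim T^n\sum_{J\text{ a cover}}\Big(\sum_{a\geq1}\frac1{a^2}\Big)^{|J|}\Big(\sum_{1\leq a\leq CT}\frac1a\Big)^{k-|J|}\lesssim R^{\,k-e(\gamma)}T^n.
\]

For the lower bound, fix a cover $J$ of size $e(\gamma)$. Take $a_i=1$ for $i\in J$ and $1\leq a_i\leq\sqrt T$ for $i\notin J$. Put $L_i=c\sqrt{T/a_i}$, where $c>0$ is a small constant. For large $T$, Lemma \ref{lem:disp} shows that every $\va$ counted by $s(X,\bfL)$ has $D(\tau_{\va}^{\bfa})\leq T$.

Since $J$ is a cover, $L(\Sigma)=c\sqrt T$ whenever $n(\Sigma)>0$. Corollary \ref{cor:bounds}(2) and \eqref{eq:dim} then give $s(X,\bfL)\gtrsim T^n/(a_1\cdots a_k)$. Summing over $\bfa$ gives $\gtrsim R^{\,k-e(\gamma)}T^n$ pairs.
\end{proof}

\section{Equidistribution of pants decompositions}\label{sec:equid}

\subsection*{Outline of this section.}
We rescale each curve of a pants decomposition by its own factor, and prove that the resulting tuples equidistribute in $\ML^n$ on logarithmic average over the factors. The first step is a uniqueness statement for homogeneous invariant measures on $\ML$.

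\subsection*{Homogeneous measures.}
The next lemma expresses the uniqueness of the conformal density of dimension $2n$; see \cite[\S3]{Ham09} and \cite[\S2.3.1]{ABEM12}. For completeness we deduce it from Theorem \ref{thm:class}.

\begin{lemma}\label{lem:homog}
Let $m$ be a $\Mod$-invariant Radon measure on $\ML$ such that $m(tA)=t^{2n}m(A)$ for all $t>0$ and all Borel sets $A$. Then $m$ is a multiple of $\mu$.
\end{lemma}

\begin{proof}
Homogeneity gives $m\{0\}=0$. By Theorem \ref{thm:class}, it suffices to show that almost every non-zero lamination is arational.

Suppose that $\lambda\neq0$ is not arational. Let $\partial\lambda$ be the set of curves $\alpha'$ such that $\I(\alpha',\lambda)=0$ and every curve crossing $\alpha'$ has positive intersection number with $\lambda$. These curves are pairwise disjoint. They include the closed leaves of $\lambda$ and the boundary curves of the subsurfaces filled by its other minimal components, so $\partial\lambda$ is a multi-curve. The Borel sets $E_\gamma:=\{\lambda\mid\partial\lambda=\gamma\}$ are disjoint and invariant under scaling, and $\psi E_\gamma=E_{\psi\gamma}$. We must show that $m(E_\gamma\cap\{\ell_X\leq1\})=0$ for each $\gamma$.

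Let $\alpha\in\Mod\cdot\gamma$ and $\beta=\beta(\alpha)$. As in the proof of Lemma \ref{lem:extend}, we can choose $\psi\in\Mod$ with $\psi\gamma=\alpha$ so that the arcs of $\psi^{-1}\beta$ in the pieces of $\gamma$ belong to a finite set of isotopy classes independent of $\alpha$.

A lamination $\lambda\in E_\gamma$ is the sum of weighted components of $\gamma$ and a lamination in the interiors of the pieces. If $\ell_X(\lambda)\leq1$, then the weights are bounded, and so are the intersection numbers of the interior part with the finitely many arcs. The curve $\beta$ is cut into $\I(\alpha,\beta)$ arcs, so $\I(\psi\lambda,\beta)\leq C_\gamma\I(\alpha,\beta)$. Lemma \ref{lem:trans}(2) now gives
\[
\ell_X(\psi\lambda)\leq C'_\gamma\,\ell_X(\alpha).
\]
By invariance and homogeneity,
\[
m\{\ell_X\leq1\}\geq\sum_{\alpha\in\Mod\cdot\gamma}m(E_\alpha\cap\{\ell_X\leq1\})
\geq m(E_\gamma\cap\{\ell_X\leq1\})\sum_{\alpha\in\Mod\cdot\gamma}\big(C'_\gamma\ell_X(\alpha)\big)^{-2n}.
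\]
The left side is finite, and the last series diverges by Theorem \ref{thm:mir}. Hence $m(E_\gamma\cap\{\ell_X\leq1\})=0$.
\end{proof}

\subsection*{Averaging over scales.}
Define a Radon measure $\mm$ on $\ML^n$ by
\[
\int f\,d\mm:=\int_{\ML^1}\int_{\RR_{>0}^n}f(t_1\lambda,\dots,t_n\lambda)\prod_{i=1}^nt_i\,dt_i\ d\nu(\lambda).
\]
The integral of $\prod t_i\,dt_i$ over $(0,1]^n$ is $2^{-n}$, and its integral over $\{\sum t_i^2\leq1\}$ is $2^{-n}/n!$. By \eqref{eq:polar} and \eqref{eq:parallel}, for $Z\in\Teich$ and $r>0$ we therefore have
\begin{equation}\label{eq:mm}
\mm\{\max_i\ell_Z(\lambda_i)\leq r\}=\frac{B(Z)}{2^n}\,r^{2n},
\qquad
\mm\{\Phi\leq r\}=\frac{\Lambda(X,Y)}{2^n\,n!}\,r^n.
\end{equation}
Both sets are compact. Their boundaries are $\mm$-null, because the right sides are continuous in $r$.

A \emph{box} is a set $Q=\prod_{i=1}^n[u_i,v_i]$ with $0<u_i<v_i<1$. We write $|Q|$ for its volume and put
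\[
A_T(Q):=\{\bfa\in\ZZ^n\mid T^{u_i}\leq a_i\leq T^{v_i}\text{ for all }i\}.
\]

\begin{theorem}\label{thm:equid}
Let $\vg$ be an ordered pants decomposition and $Q$ a box. As $T=e^R\to\infty$, the measures
\[
m_T:=\frac1{|Q|R^nT^n}\sum_{\bfa\in A_T(Q)}\ \sum_{\va\in\Mod\cdot\vg}
\delta_{\left(\sqrt{a_1/T}\,\alpha_1,\ \dots,\ \sqrt{a_n/T}\,\alpha_n\right)}
\]
converge to $(2n)!\,\pp(\vg)\,\mm$ when tested against continuous, compactly supported functions on $\ML^n$.
\end{theorem}

\begin{proof}
For $\bfL\in\RR_{>0}^n$ put
\[
\sigma_\bfL:=\frac1{L_1^2\cdots L_n^2}\sum_{\va\in\Mod\cdot\vg}\delta_{(\alpha_1/L_1,\dots,\alpha_n/L_n)}.
\]
With $L_i(\bfa)=\sqrt{T/a_i}$ we have
\begin{equation}\label{eq:average}
m_T=\frac1{|Q|R^n}\sum_{\bfa\in A_T(Q)}\frac{\sigma_{\bfL(\bfa)}}{a_1\cdots a_n}.
\end{equation}
The sum of the coefficients in \eqref{eq:average} tends to $1$. Moreover, every $a_i$ and every $L_i(\bfa)$ tends to infinity, uniformly on $A_T(Q)$.

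By Corollary \ref{cor:bounds}(1), the $\sigma_\bfL$-measure of any given compact set is bounded independently of $\bfL$. So the family $(m_T)$ is precompact as $T\to\infty$. Let $m$ be a subsequential limit. It is a Radon measure, invariant under the diagonal action of $\Mod$, and supported on the closed set
\[
\mathcal D:=\{(\lambda_1,\dots,\lambda_n)\mid\I(\lambda_i,\lambda_j)=0\text{ for all }i,j\}.
\]

\emph{Step 1: homogeneity.} Let $\bft\in\RR_{>0}^n$ act on $\ML^n$ by scaling each coordinate. We claim that, for every Borel set $A$,
\begin{equation}\label{eq:homog}
m(\bft A)=t_1^2\cdots t_n^2\,m(A).
\end{equation}
Let $f$ be continuous with compact support, and put $f_\bft=f\circ\bft^{-1}$. Directly from the definition,
\begin{equation}\label{eq:scale}
\sigma_\bfL(f_\bft)=t_1^2\cdots t_n^2\,\sigma_{\bft\bfL}(f).
\end{equation}
Together with the uniform bound on compact sets, this shows that
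\[
F(s_1,\dots,s_n):=\sigma_{(e^{s_1},\dots,e^{s_n})}(f)
\]
is bounded and uniformly continuous on $\RR^n$.

Since $1/a_i=(1+o(1))(\log(a_i+1)-\log a_i)$, formula \eqref{eq:average} is a Riemann sum whose mesh tends to zero. Thus $m_T(f)$ differs by $o(1)$ from the average of $F$ over
\[
\prod_i\big[\tfrac12(1-v_i)R,\ \tfrac12(1-u_i)R\big].
\]
The same holds with $f_\bft$ in place of $f$. By \eqref{eq:scale}, passing from $f$ to $f_\bft$ translates $F$ by a fixed vector and multiplies it by $t_1^2\cdots t_n^2$. All sides of the region of integration tend to infinity, so the translation changes the average by $o(1)$. This proves \eqref{eq:homog}.

\emph{Step 2: $m$ is a multiple of $\mm$.} Fix $i$ and $r$. The set on which $\lambda_i=0$ and $\ell_X(\lambda_j)\leq r$ for all $j$ has finite measure, and it is invariant under scaling of the $i$-th coordinate. By \eqref{eq:homog} it is null. So almost every tuple has no zero coordinate.

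The sum map $\pi\colon\mathcal D\to\ML$, $\pi(\lambda_1,\dots,\lambda_n)=\lambda_1+\dots+\lambda_n$, is continuous and equivariant. It is proper because length is additive. By \eqref{eq:homog} and Lemma \ref{lem:homog}, $\pi_*m$ is a multiple of $\mu$. The sum is therefore almost surely arational and uniquely ergodic. So almost every tuple has the form $(\theta_1\lambda,\dots,\theta_n\lambda)$, where $\lambda\neq0$ and $\theta$ lies in the open simplex $\Delta=\{\theta\in\RR_{>0}^n\mid\sum\theta_i=1\}$.

The vector $\theta$ is unchanged by $\Mod$ and by simultaneous scaling of the coordinates. For a Borel set $E\subseteq\Delta$, Lemma \ref{lem:homog} therefore also applies to the image under $\pi$ of the restriction of $m$ to $\{\theta\in E\}$. It follows that, in the coordinates $(\theta,\lambda)$, the measure $m$ is the product of a finite measure on $\Delta$ with $\mu$.

Now write the tuple as $(t_1\hat\lambda,\dots,t_n\hat\lambda)$ with $\hat\lambda\in\ML^1$. In these coordinates $m$ is the product of $\nu$ with a Radon measure $\kappa$ on $\RR_{>0}^n$. By \eqref{eq:homog}, the measure $\kappa/(t_1^2\cdots t_n^2)$ is invariant under the multiplicative group $\RR_{>0}^n$. Uniqueness of Haar measure gives $m=\rho\,\mm$ for some $\rho\geq0$.

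\emph{Step 3: the constant.} For $Z\in\Teich$ put $h_T(Z):=m_T\{\max_i\ell_Z(\lambda_i)\leq1\}$. This function descends to $\M$. By \eqref{eq:average}, it is a weighted sum of the functions $s(Z,\bfL(\bfa))/\prod_iL_i(\bfa)^2$ with total weight tending to $1$. It has the following properties.
\begin{itemize}
\item Along our subsequence, $h_T(Z)\to2^{-n}\rho B(Z)$ for every $Z$, by \eqref{eq:mm}.
\item The $h_T$ are uniformly bounded on compact sets, by Corollary \ref{cor:bounds}(1).
\item $\int_\M h_T\,dZ\to2^{-n}c(\vg)$, by \eqref{eq:mass}.
\item For every $\delta>0$ there is a compact set $K$ with $\int_{\M\setminus K}h_T\,dZ\leq\delta$ for all large $T$, by Proposition \ref{prop:tight}.
\end{itemize}
We may therefore pass to the limit under the integral, which gives
\[
\rho\int_\M B(Z)\,dZ=c(\vg).
\]

Apply the same reasoning to the functions
\[
Z\mapsto L^{-2n}\,\#\Big\{\va\in\Mod\cdot\vg\ \Big|\ \sum_i\ell_Z(\alpha_i)\leq L\Big\}.
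\]
They converge to $\pp(\vg)B(Z)$ by Theorem \ref{thm:mir}, and they are bounded above by $L^{-2n}s(Z,(L,\dots,L))$. By Theorem \ref{thm:int}, each has integral $c(\vg)/(2n)!$. Hence
\[
\pp(\vg)\int_\M B(Z)\,dZ=\frac{c(\vg)}{(2n)!}.
\]
Comparing the two identities gives $\rho=(2n)!\,\pp(\vg)$, for every subsequential limit.
\end{proof}

\section{Counting multitwists}\label{sec:count}

\subsection*{Outline of this section.}
We use Theorem \ref{thm:equid} to count the multitwists whose exponents have prescribed signs and prescribed orders of magnitude. Proposition \ref{prop:upper} shows that the remaining multitwists are negligible, and Theorem \ref{thm:main} follows.

\subsection*{Prescribing the exponents.}
The following statement refines Theorem \ref{thm:main}.

\begin{theorem}\label{thm:refined}
Let $\vg$ be an ordered pants decomposition, let $\epsilon\in\{\pm1\}^n$, and let $Q$ be a box. Let $N(\vg,\epsilon,Q,R)$ be the number of pairs $(\va,\bfa)\in(\Mod\cdot\vg)\times A_T(Q)$ such that
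\[
d\big(X,\ \tau_{\alpha_1}^{\epsilon_1a_1}\cdots\tau_{\alpha_n}^{\epsilon_na_n}\,Y\big)\leq R.
\]
Then
\[
\lim_{R\to\infty}\frac{N(\vg,\epsilon,Q,R)}{R^ne^{nR}}=\frac{(2n)!}{2^n\,n!}\,\pp(\vg)\,|Q|\,\Lambda(X,Y).
\]
\end{theorem}

\begin{proof}
Fix $\delta\in(0,1)$. The exponents tend to infinity uniformly on $A_T(Q)$, and $\Phi$ is homogeneous of degree two. For large $T$, Lemma \ref{lem:disp} therefore gives
\[
m_T\{\Phi\leq1-\delta\}\leq\frac{N(\vg,\epsilon,Q,R)}{|Q|R^nT^n}\leq m_T\{\Phi\leq1+\delta\}.
\]
By Theorem \ref{thm:equid} and \eqref{eq:mm}, the outer terms converge to
\[
(1\mp\delta)^n\,\frac{(2n)!}{2^n\,n!}\,\pp(\vg)\,\Lambda(X,Y).
\]
Now let $\delta\to0$.
\end{proof}

\subsection*{The full count.}
It remains to sum over types and signs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are finitely many topological types of multi-curves. By Theorem \ref{thm:types}, the multitwists supported on fewer than $n$ curves contribute $o(R^nT^n)$. Each remaining multitwist equals $\tau_{\va}^{\bfa}$ for exactly $n!$ pairs consisting of an ordered pants decomposition $\va$ and a vector $\bfa\in(\ZZ\setminus\{0\})^n$.

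Fix $\delta\in(0,1/2)$ and let $Q=[\delta,1-\delta]^n$. Consider first the pairs with $D(\tau_{\va}^{\bfa})\leq T$ in which some $|a_i|$ lies outside $[T^\delta,T^{1-\delta}]$. By Proposition \ref{prop:upper}, their number is
\[
\lesssim T^n\Big(\sum_{a<T^\delta}\frac1a+\sum_{T^{1-\delta}<a\leq CT}\frac1a\Big)\Big(\sum_{a\leq CT}\frac1a\Big)^{n-1}
\lesssim(\delta R+1)R^{n-1}T^n.
\]

The other pairs are counted by Theorem \ref{thm:refined}. We sum over the $2^n$ sign vectors and over the orbits of ordered pants decompositions, use $\sum\pp(\vg)=n!\,\pp_S$, and divide by $n!$. This shows that the lower and upper limits of $N(X,Y,R)/(R^ne^{nR})$ are both equal to
\[
(1-2\delta)^n\,\frac{(2n)!}{n!}\,\pp_S\,\Lambda(X,Y)+O(\delta).
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

Dividing the count in Theorem \ref{thm:refined} by $n!\,N(X,Y,R)$ gives the limit law described in the introduction.

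\begin{corollary}
Choose $\phi$ uniformly among the multitwists with $d(X,\phi Y)\leq R$, and order its curves uniformly at random. With probability tending to one as $R\to\infty$, its support is a pants decomposition. The topological type of this ordered pants decomposition, the $n$ signs of the exponents, and the $n$ numbers $(\log|a_i|)/R$ converge jointly in law to independent random variables. In the limit, the type $\vg$ has probability $\pp(\vg)/(n!\,\pp_S)$, each sign is fair, and each $(\log|a_i|)/R$ is uniform on $[0,1]$.
\end{corollary}

\end{document}
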